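# Beyond the Second Level of Local Alternation

Claude

*Autonomous unpublished manuscript*

## Abstract

Alternating distributed graph automata decide a graph property through a game in which two players take turns labeling the nodes. With identifiers and labels of logarithmic length, this game defines the local decision hierarchy Λ₁ ⊆ Λ₂ ⊆ Λ₃ ⊆ … of Feuilloley, Fraigniaud and Hirvonen. Whether it collapses to its second level has been open since 2016. We prove that it does not. There is a decidable language of trees for which three moves need only O(log N) bits per node, whereas two moves need Θ(√(N log N)). We also prove that Λ₂ is not closed under complementation.

The same language has a distributed interactive proof with three messages of O(log N) bits, but needs Θ(N) bits with two messages. All of these results are unconditional. For the higher levels, we obtain strictness under the assumption that the polynomial hierarchy does not collapse.

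# 1 Introduction

*How many times must two opponents speak before a network can tell which of them is right?* For finite-state nodes, no fixed number of moves suffices. For nodes that can store an identifier, it has so far been conceivable that two moves are as good as any constant number. We rule this out.

## 1.1 Background and Related Work

Reiter [Rei14] combined distributed algorithms with alternation. He proved that the resulting automata (ADGAs) recognize exactly the graph languages definable in monadic second-order (MSO) logic, whose alternation hierarchy is infinite [MT97]. His thesis ends by asking what this connection can teach us about distributed algorithms.

The standard setting of distributed verification is more generous than that of ADGAs. Nodes have unique identifiers, unlimited computing power, and certificates of O(log N) bits, where N is the number of nodes [KKP10, GS16]. Feuilloley, Fraigniaud and Hirvonen [FFH16] carried alternation over to this setting.

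**Example 1.1 (Non-3-Colorability).** A prover acting alone needs Ω(N²/log N) bits per node to certify that a graph is not 3-colorable [GS16]. If an opponent must first propose a coloring, then O(log N) bits suffice. The prover answers with a spanning tree that leads to a monochromatic edge [FFH16].

Write Λₖ for the class of languages decidable with k alternating moves of logarithmic size. It was shown in [FFH16] that Λ₁ ≠ Λ₂ and that some languages lie outside the entire hierarchy. Two questions were left open: *is Λ₂ ≠ Λ₃*, and *is the hierarchy infinite?* (See also [FF16, §5.2].) Feuilloley and Hirvonen [FH18] related these questions to long-standing problems about the communication analogue of the polynomial hierarchy [BFS86].

Later separations were obtained by changing the model. Reiter [Rei24] proved infinity when certificate sizes are bounded in terms of a node's own neighborhood. Montealegre, Ríos-Wilson, Suomela and Theyssier [MRST26] proved strictness for constant-size certificates in anonymous networks. They describe the analogous separations for the logarithmic hierarchy as out of reach.

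A similar gap exists when the opponent is replaced by chance. In classical complexity theory, a constant number of Arthur–Merlin messages can be reduced to two [Bab85]. In the distributed setting, Kol, Oshman and Saxena [KOS18] verified graph symmetry with O(log N) bits and three messages, or with O(N log N) bits and two. Their lower bound for two messages was Ω(log log N).

We answer the first question of [FFH16] in its original model, and we separate two Arthur–Merlin messages from three (Theorem 4.1). We answer the second question only conditionally (Theorem 5.1).

The proof is elementary, and several of its ingredients are known. Counting the truth tables of local verifiers is the method of [FFH16], also used in [CFP19], for constructing languages that are hard at *every* level. Fixing one short message and examining the inputs that it serves is familiar from data structure lower bounds [MNSW98]. What we add is a node of high degree that holds a large table. Three moves give the network full access to this table, but two do not, and so a counting argument can distinguish between levels.

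## 1.2 Structure of this Paper

Section 2 fixes the model. Section 3 constructs the separating language and gives protocols for it. Section 4 proves the main theorem, and Section 5 treats the higher levels.

# 2 Preliminaries on Local Protocols

We recall the hierarchy and introduce the measure of description length used in our lower bounds. Logarithms are to base 2.

## 2.1 Basic Definitions

Graphs are finite, simple, undirected and connected, and their nodes are labeled over a finite alphabet. A *language* is a set of such graphs, closed under isomorphism. The N nodes of a graph carry distinct identifiers from {1, …, N^c}, for a fixed c ≥ 1.

**Definition 2.1 (Protocol).** A *protocol* consists of a *type*, a *size* s(N) ≥ 1, and a *verifier* of constant radius r ≥ 1. The type is a sequence of *moves*, each of which assigns a *certificate* of s(N) bits to every node. After the last move, each node runs the verifier. This algorithm sees the ball of radius r around the node, with all its labels, identifiers and certificates, and accepts or rejects.

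A protocol of type Q₁⋯Qₖ ∈ {∃, ∀}ᵏ *decides* L if, for every graph G and every assignment of identifiers,

$$G\in L \iff Q_1c_1\cdots Q_kc_k:\ \text{all nodes accept}.$$

We attribute the existential moves to the *prover* and the universal ones to the *disprover*.

We also consider the types R∃ and ∃R∃, where the move R is chosen uniformly at random and then revealed to the prover. Here the best strategy of the prover must make all nodes accept with probability at least 2/3 if G ∈ L, and at most 1/3 otherwise.

The last two types correspond to the dAM and dMAM protocols of [KOS18]. Letting the players choose certificates of *at most* s bits would not affect our results. Such strings can be encoded in s + 1 bits, and the verifiers we construct can pad short strings with zeros.

**Definition 2.2 (Local Decision Hierarchy).** The class Λₖ consists of the languages decided by a protocol of size O(log N) with k alternating moves, the last of which is existential.

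Thus Λ₁, Λ₂ and Λ₃ correspond to the types ∃, ∀∃ and ∃∀∃. A final universal move adds no power [FFH16].

## 2.2 Quantified Formulas

Fix a standard binary encoding of quantified Boolean formulas, with variable indices written in binary. Quantifiers may occur anywhere in a formula.

**Definition 2.3 (Description Length).** For X ⊆ {0,1}ⁿ, let K(X) be the least length in bits of a quantified Boolean formula that defines X using the free variables x₁, …, xₙ.

The value K(X) is computable by exhaustive search. For given n and t, fewer than 2^(t+1) sets satisfy K(X) ≤ t.

# 3 Brooms and Dictionaries

In this section, we define the separating language and prove all of our upper bounds.

## 3.1 Preview

Our graphs are paths with a star attached at one end. The labels along the path spell a sequence of words, and the question is whether some word is missing from a fixed dictionary. A word is too long to fit into the view of a node on the path. The center of the star, however, can read a word that is spread over the certificates of its neighbors, and can look it up.

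With three moves, the prover copies a misspelled word onto the star and lets the disprover check one letter of the copy.

With two moves, the disprover has to speak first. Once the disprover's certificates on the star are fixed, the star acts on the path only through a small truth table. The texts on which these certificates can be extended to a winning move therefore form a set with a short description. For some choice of certificates, this set must also be large. We choose the dictionary so that no large set of correctly spelled texts has a short description.

## 3.2 Formal Definitions

**Lemma 3.1 (Dictionary).** *For every ℓ ≥ 6, there is a set D ⊆ {0,1}^ℓ with |D| ≥ 2^(ℓ−1) such that every Y ⊆ D with |Y| ≥ 2^(ℓ/2) satisfies K(Y) > 2^(ℓ/3).*

*Proof.* Put each word into D independently with probability 1/2. By symmetry, |D| ≥ 2^(ℓ−1) holds with probability at least 1/2. A fixed set Y is contained in D with probability 2^(−|Y|). Hence the probability that D contains some Y with |Y| ≥ 2^(ℓ/2) and K(Y) ≤ 2^(ℓ/3) is at most

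$$2^{\,2^{\ell/3}+1-2^{\ell/2}}\le 1/8 .$$

So both requirements hold with positive probability. ∎

Let D_ℓ be the lexicographically first such set. It can be computed from ℓ.

**Definition 3.2 (Broom).** For x ∈ {0,1}ⁿ and d ≥ 1, the *broom* B(x,d) consists of a path v₀v₁⋯vₙ and d further nodes, the *bristles*, which are adjacent only to the *hub* v₀. The hub has label h, the bristles have label b, and vᵢ has label xᵢ for i ≥ 1. We write

$$N=n+d+1,\qquad \lambda=\lceil\log n\rceil,\qquad \ell=d\lambda,\qquad m=\lfloor n/\ell\rfloor .$$

The pair (n,d), and with it the broom, is *admissible* if n ≥ 64 and ℓ ≤ n. In that case ℓ ≥ 6 and mℓ ≥ n/2.

**Definition 3.3 (Spelling Languages).** Given an admissible pair (n,d), cut the first mℓ bits of x ∈ {0,1}ⁿ into *words* w₁, …, wₘ of length ℓ. Call x *clean* if all these words belong to D_ℓ. The language **Clean** consists of the admissible brooms B(x,d) with x clean, and **Typo** consists of all other admissible brooms.

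Both languages are decidable. At least 2^(n−m) strings are clean, but large sets of them are hard to describe.

**Lemma 3.4 (Large Clean Sets).** *There is an absolute constant γ > 0 with the following property. If (n,d) is admissible and X is a set of at least 2^(n−mℓ/2) clean strings, then K(X) + n ≥ 2^(γℓ).*

*Proof.* Let Yⱼ ⊆ D_ℓ be the set of j-th words of the strings in X. Since

$$|X|\le 2^{\,n-m\ell}\prod_{j=1}^m|Y_j|,$$

some Yⱼ has at least 2^(ℓ/2) elements. Thus K(Yⱼ) > 2^(ℓ/3).

On the other hand, a formula for X yields one for Yⱼ by existentially quantifying the bits outside the j-th word and renaming variables. So K(Yⱼ) is bounded by a fixed power of K(X) + n. ∎

## 3.3 Protocols

All our protocols have radius 1 and share two devices, both supplied in the prover's last move.

**The frame.** Every node receives a pair (n,d), and every node not labeled b receives a position in {0, …, n}. The nodes check the following.

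- Neighbors agree on (n,d), and this pair is admissible.
- A node has position 0 exactly if it is labeled h.
- A node labeled b has a single neighbor, which is labeled h.
- A node at position 0 has d neighbors labeled b, one neighbor at position 1, and no others.
- A node at position i ≥ 1 has one neighbor at position i − 1, one at position i + 1 if i < n, and no others.

If all checks succeed, then some node has position 0, and the checks determine its entire connected component. Hence they can succeed only on an admissible broom, and only with the true values. We may therefore assume below that the input is an admissible broom and that the nodes know these values.

**The probe.** The prover can *broadcast* a value by giving a copy to every node, with neighbors checking that their copies agree. A *probe* is a broadcast pair (i,β), with 1 ≤ i ≤ n, for which vᵢ checks that xᵢ = β. It tells the hub one true bit of x, chosen by the prover.

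The frame and the probe take O(log N) bits.

The hub interprets the first move as follows. It concatenates the first λ bits of the bristles' certificates, in order of their identifiers, to obtain a word y ∈ {0,1}^ℓ. It reduces the first λ bits of its own certificate modulo m to obtain an index j ∈ {1, …, m}. Every pair (y,j) can be produced in this way.

**Lemma 3.5 (Logarithmic Protocols).** *Clean has a protocol of type ∀∃, and Typo has protocols of types ∃∀∃ and ∃R∃, all of size O(log N).*

*Proof.* For Clean, the disprover chooses (y,j), and the prover supplies a probe. The hub accepts if y ∈ D_ℓ or if the probe shows that wⱼ ≠ y. If x is clean, one of these can always be achieved. Otherwise the disprover wins by choosing y = wⱼ ∉ D_ℓ.

For Typo with type ∃∀∃, the prover chooses (y,j). The disprover's certificate at the hub, reduced modulo ℓ, specifies p ∈ {1, …, ℓ}. The hub accepts if y ∉ D_ℓ and the final probe is ((j−1)ℓ + p, yₚ). The prover can answer every p exactly if y = wⱼ ∉ D_ℓ.

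For type ∃R∃, we use polynomial fingerprints. The prover again chooses (y,j). The first λ + 2 random bits of the hub give a number ρ. Let q be the least prime greater than 2^(λ+2), so that q has O(log N) bits. In the last move, the prover broadcasts j and ρ, which the hub checks, and gives each vᵢ with i ≥ 1 a residue σᵢ modulo q.

Put tᵢ = xᵢρ^(p−1) if i = (j−1)ℓ + p with 1 ≤ p ≤ ℓ, and tᵢ = 0 otherwise. Node vᵢ checks that σᵢ ≡ tᵢ + σᵢ₊₁, where σₙ₊₁ = 0. The hub checks that y ∉ D_ℓ and that

$$\sigma_1\equiv\sum_{p=1}^{\ell}y_p\,\rho^{\,p-1}\pmod q .$$

If x is not clean, the prover succeeds with probability 1. If x is clean and y ∉ D_ℓ, then y ≠ wⱼ. Acceptance then requires ρ to be a root modulo q of a nonzero polynomial of degree less than ℓ ≤ 2^λ. This has probability less than 1/4. ∎

The next lemma will show that our lower bounds are tight.

**Lemma 3.6 (Protocols with Fewer Moves).** *Typo has a protocol of type ∃ and size O(N), and one of type ∀∃ and size O(√(N log N)).*

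*Proof.* In the first protocol, the prover broadcasts an index j and a word y ∉ D_ℓ, and the nodes holding wⱼ compare their labels with y. This takes O(ℓ) = O(N) bits.

In the second, the nodes ignore the disprover and run the first protocol if ℓ ≤ n/d. Otherwise, the hub reads ⌈n/d⌉ bits of the disprover's certificate on each bristle, and truncates their concatenation to a string x′ ∈ {0,1}ⁿ. It accepts if x′ is not clean or if the prover's probe shows that x′ ≠ x. The disprover can win only by choosing x′ = x, and wins with this choice exactly if x is clean.

The size is O(min(dλ, n/d) + λ) = O(√(nλ)). ∎

# 4 Separation of the Second and Third Levels

We now come to the main result.

**Theorem 4.1 (Λ₂ ⊊ Λ₃).** *The optimal size of a protocol for Typo is*

- *Θ(N) for the types ∃ and R∃,*
- *Θ(√(N log N)) for the type ∀∃, and*
- *O(log N) for the types ∃∀∃ and ∃R∃.*

*In particular, Typo ∈ Λ₃ ∖ Λ₂. Moreover, Clean belongs to Λ₂, but its complement does not.*

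The lower bounds are proved in Lemmas 4.3 and 4.4, one for each kind of first move. Both rest on the same description of the prover's reply.

Fix a protocol of type ∀∃ or R∃ and radius r. Fix also an admissible pair (n,d) and one assignment of identifiers to the underlying tree, so that only x varies. Write s = s(N). In the next three lemmas, hidden constants depend only on r.

We write a first move as (u,c), where u gives the certificates of the bristles and c those of v₀, …, vₙ.

**Lemma 4.2 (Eliminating the Bristles).** *For every u, there is a quantified Boolean formula Φᵤ(x,c) of length 2^(O(s+λ)) that holds exactly if, after the first move (u,c), the prover can make all nodes of B(x,d) accept.*

*Proof.* Let z denote the prover's certificates on v₀, …, vₙ. Each of these nodes contributes at most 2s + 1 bits to the triple (x,c,z).

A node vᵢ with i ≥ r sees no bristle. Its decision is therefore a Boolean function Aᵢ of at most (2r+1)(2s+1) bits of (x,c,z).

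The remaining nodes are the bristles and the nodes vᵢ with i < r. Apart from bristles, they see only nodes vᵢ with i < 2r. For the fixed u, consider the condition

> the prover can choose certificates for the bristles so that all the remaining nodes accept.

This is a Boolean function Hᵤ of at most 2r(2s+1) bits of (x,c,z).

The prover's certificates on the bristles influence none of the functions Aᵢ. Hence we may take

$$\Phi_u(x,c)\;=\;\exists z\,\Bigl(H_u\wedge\bigwedge_{r\le i\le n}A_i\Bigr).$$

Write each of these at most n + 1 functions in disjunctive normal form. Each then has 2^(O(s)) literals. There are O(ns) variables in total, and n ≤ 2^λ, so the length is as claimed. ∎

Say that the protocol is *correct on brooms* if it gives the answer required for Typo on all admissible brooms. This holds for every protocol that decides Typo, and also for every protocol that decides the complement of Clean.

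**Lemma 4.3 (Universal First Move).** *There is α > 0, depending only on r, such that every protocol of type ∀∃ that is correct on brooms satisfies*

$$s\ \ge\ \min\Bigl\{\frac{n}{6d},\ \alpha\ell-\lambda\Bigr\}.$$

*Proof.* Suppose that s ≤ n/(6d). For each of the 2^(ds) choices of u, let

$$X_u=\{\,x : \exists c\ \neg\Phi_u(x,c)\,\}.$$

These are the strings on which the disprover has a winning move that extends u. By correctness, the union of the sets Xᵤ is exactly the set of clean strings. Hence some Xᵤ has at least 2^(n−m−ds) elements.

Admissibility gives m ≤ mℓ/6 and ds ≤ n/6 ≤ mℓ/3. So this Xᵤ has at least 2^(n−mℓ/2) elements. Lemmas 3.4 and 4.2 now yield

$$2^{\gamma\ell}\ \le\ K(X_u)+n\ \le\ 2^{O(s+\lambda)},$$

and thus s + λ ≥ αℓ for a suitable α. ∎

**Lemma 4.4 (Random First Move).** *There is α > 0, depending only on r, such that every protocol of type R∃ that is correct on brooms satisfies s ≥ αℓ − λ.*

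*Proof.* We fix the randomness as in Adleman's argument [Adl78]. Draw T = 18n + 1 independent first moves (u₁,c₁), …, (u_T,c_T). Call the i-th sample *wrong* for x if Φ_{uᵢ}(x,cᵢ) is true although x is clean, or false although x is not clean.

For a given x, each sample is wrong with probability at most 1/3. By Hoeffding's inequality, a majority of them is wrong with probability at most e^(−T/18) < 2^(−n). We can therefore fix samples whose majority is right for all 2ⁿ strings x.

The set X of all clean strings is then defined by

$$\exists a_1\cdots\exists a_T\,\Bigl(\bigwedge_{i=1}^T\bigl(a_i\leftrightarrow\Phi_{u_i}(x,c_i)\bigr)\ \wedge\ \sum_{i=1}^T a_i<T/2\Bigr).$$

The last condition has a circuit of size polynomial in T, which becomes a formula by existentially quantifying its gate values. Thus K(X) ≤ 2^(O(s+λ)). Since |X| ≥ 2^(n−m) ≥ 2^(n−mℓ/2), Lemma 3.4 gives the claim. ∎

*Proof of Theorem 4.1.* The upper bounds, including Clean ∈ Λ₂, follow from Lemmas 3.5 and 3.6. Note that a protocol of type ∃ becomes one of type R∃ by ignoring the random move.

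For the lower bounds, let N be large and put n = N − d − 1, with d chosen as follows.

For type ∀∃, take d = ⌊√(N/log N)⌋. Then (n,d) is admissible, and both ℓ and n/d are Θ(√(N log N)). Lemma 4.3 gives s(N) = Ω(√(N log N)), both for Typo and for the complement of Clean.

For type R∃, and hence for type ∃, take d = ⌊N/(2 log N)⌋. Then ℓ = (1/2 + o(1))N and n = (1 − o(1))N, so the pair is admissible. Lemma 4.4 gives s(N) = Ω(N). ∎

These lower bounds use only one assignment of identifiers and do not require the verifier to be computable. They also need very little in the way of degree.

**Corollary 4.5 (Slowly Growing Degree).** *Let Δ(N) tend to infinity. No protocol of type ∀∃ and size O(log N) decides Typo correctly on all trees of maximum degree at most Δ(N).*

*Proof.* Take d = min{⌊Δ(N)⌋ − 1, ⌊log N⌋} and n = N − d − 1. For large N, this pair is admissible and its brooms obey the degree bound. The proof of Lemma 4.3 uses correctness only on these brooms. Both n/(6d) and αℓ − λ = (αd − 1)λ grow faster than log N. ∎

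# 5 The Higher Levels

On graphs of bounded degree, the entire behavior of a logarithmic verifier fits into a table of polynomial size. Together with standard complexity theory, this gives a conditional separation of all levels. The witnesses are now languages of Reiter's finite automata.

We use two known facts about the polynomial hierarchy.

1. Consider quantified Boolean sentences with j alternating blocks, the last existential, and a matrix in 3-CNF. Deciding their truth is complete for Σⱼᵖ if j is odd, and for Πⱼᵖ if j is even [Sto76, Wra76].
2. If Πₖᵖ ⊆ Σₖᵖ/poly, then the polynomial hierarchy collapses to its (k+2)-th level [Yap83].

**Theorem 5.1 (Conditional Strictness).** *For every k ≥ 1, there is an ADGA-recognizable language in Λₖ₊₁ that does not belong to Λₖ, unless the polynomial hierarchy collapses to its (k+2)-th level.*

*Proof.* We use three kinds of nodes: *variable nodes* labeled 1, …, k+1, *literal nodes* labeled + or −, and *clause nodes*. Consider the following protocol with k + 1 alternating one-bit moves, the last existential.

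The *value* of a variable node labeled i is its bit in move i. The value of a literal node is its bit in the last move. A literal node accepts if all adjacent variable and literal nodes share its value. A clause node accepts if it has a neighbor labeled + with value 1, or one labeled − with value 0. Variable nodes always accept.

The protocol ignores identifiers, so it decides a language L ∈ Λₖ₊₁. Each move corresponds to one set quantifier and the checks are first-order. Since connectivity is MSO-definable, so is L, and hence L is ADGA-recognizable [Rei14].

Now take a sentence as in Fact 1 with j = k + 1. For each variable, create a path that starts with a variable node, labeled by the number of its block, and continues with one literal node per occurrence, labeled by its sign. Join each literal node to a node for its clause, and link all variable nodes in a path. The resulting graph is connected and has maximum degree at most 3. To win, the prover must copy each variable's value to its literal nodes. So the graph belongs to L exactly if the sentence is true. Thus L, restricted to maximum degree 3, is hard for both Σₖᵖ and Πₖᵖ.

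Suppose that L ∈ Λₖ. On graphs of maximum degree 3 with identifiers 1, …, N, a view contains a bounded number of nodes with O(log N) bits each. The verifier's decisions can therefore be supplied as polynomial advice. With this advice, membership in the restricted language is a Σₖᵖ or Πₖᵖ predicate, depending on the parity of k. Taking complements if necessary, we obtain Πₖᵖ ⊆ Σₖᵖ/poly, and Fact 2 applies. ∎

# 6 Conclusion

We close by comparing the bounds obtained and stating what remains unresolved.

## 6.1 Commented Summary

A single language of trees shows that a third move can reduce certificate size exponentially, whether the prover faces an opponent or a source of randomness.

| Type | Name at logarithmic size | Optimal size for Typo |
|---|---|---|
| ∃ | Λ₁ | Θ(N) |
| R∃ | dAM | Θ(N) |
| ∀∃ | Λ₂ | Θ(√(N log N)) |
| ∃R∃ | dMAM | O(log N) |
| ∃∀∃ | Λ₃ | O(log N) |

The proof needs no lower bound for alternating communication protocols. In those protocols, both parties see each move in full. On a broom, a move reveals d certificates to the hub, while only a constant number are visible on both sides of a cut through the path. Our language exploits this difference.

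## 6.2 Open Questions

**Infinity without Assumptions.** Our unconditional argument stops at the second level. With three moves, the disprover can still address any entry of the dictionary after the first move has been fixed, so the short descriptions of Lemma 4.2 are no longer available. *Can the hypothesis of Theorem 5.1 be avoided in separating Λ₃ from Λ₄, or in separating all levels?*

**Efficient Verifiers and Bounded Degree.** Our verifiers find the dictionary by exhaustive search, which the model permits, and our graphs have unbounded degree. Theorem 5.1 avoids both features, but is conditional. *Can Λ₂ and Λ₃ be separated unconditionally on graphs of bounded degree, or by an MSO-definable language?*

# Bibliography

[Adl78] L. Adleman. Two theorems on random polynomial time. *FOCS*, 1978.

[Bab85] L. Babai. Trading group theory for randomness. *STOC*, 1985.

[BFS86] L. Babai, P. Frankl, J. Simon. Complexity classes in communication complexity theory. *FOCS*, 1986.

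[CFP19] P. Crescenzi, P. Fraigniaud, A. Paz. Trade-offs in distributed interactive proofs. *DISC*, 2019.

[FF16] L. Feuilloley, P. Fraigniaud. Survey of distributed decision. arXiv:1606.04434, 2016.

[FFH16] L. Feuilloley, P. Fraigniaud, J. Hirvonen. A hierarchy of local decision. *ICALP*, 2016. arXiv:1602.08925.

[FH18] L. Feuilloley, J. Hirvonen. Local verification of global proofs. *DISC*, 2018.

[GS16] M. Göös, J. Suomela. Locally checkable proofs in distributed computing. *Theory of Computing* 12, 2016.

[KKP10] A. Korman, S. Kutten, D. Peleg. Proof labeling schemes. *Distributed Computing* 22, 2010.

[KOS18] G. Kol, R. Oshman, R. Saxena. Interactive distributed proofs. *PODC*, 2018.

[MNSW98] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *J. Comput. Syst. Sci.* 57, 1998.

[MRST26] P. Montealegre, M. Ríos-Wilson, J. Suomela, G. Theyssier. On the power of alternating local certification with constant-size certificates. arXiv:2610.23694, 2026.

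[MT97] O. Matz, W. Thomas. The monadic quantifier alternation hierarchy over graphs is infinite. *LICS*, 1997.

[Rei14] F. Reiter. *Distributed Graph Automata*. Master's thesis, University of Freiburg, 2014.

[Rei24] F. Reiter. A LOCAL view of the polynomial hierarchy. *PODC*, 2024. arXiv:2305.09538.

[Sto76] L. Stockmeyer. The polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[Wra76] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoret. Comput. Sci.* 3, 1976.

[Yap83] C. K. Yap. Some consequences of non-uniform conditions on uniform classes. *Theoret. Comput. Sci.* 26, 1983.
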